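# Adaptive single-shot phase measurements: The ultimate limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phase of a single optical pulse can be estimated by mixing it with a strong local oscillator whose phase is controlled by feedback. Wiseman and Killip [Phys. Rev. A **57**, 2169 (1998)] argued that for a state with at most $N$ photons any such measurement has a phase variance of at least $\ln N/4N^2$, and Berry and Wiseman later approached this limit in simulations. We show that the true limit is half as large. We give an explicit feedback algorithm, tuned to $N$, which has an exactly conserved quantity, and prove that it attains $\ln N/8N^2$. A parity argument gives a matching lower bound for all measurements composed of squeezed states. Together these determine the first two terms in the asymptotic expansion of the minimum variance. We also prove that the tuning is necessary: for a single measurement used at all photon numbers, the excess variance does obey a lower bound with the constant $1/4$.

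## I. Introduction

Quantum theory lets us call any set of positive operators summing to the identity a measurement, but it does not tell us how to build one. The phase of a single-mode field is a good example. The best measurement, called canonical, is easy to write down. The practical tool, however, is *dyne* detection, in which the pulse is interfered with a strong local oscillator. This adds an excess variance to the intrinsic phase variance of the state.

For heterodyne detection of a pulse with about $N$ photons the excess variance is $1/4N$. Wiseman [1] proposed adjusting the local oscillator phase during the pulse, and his mark I scheme is canonical for states with at most one photon. Wiseman and Killip [2,3] showed that a better final estimate (mark II) reduces the excess variance to $1/8N^{3/2}$. Adaptive measurements of these kinds have been realized experimentally [4,5].

Reference [3] ends by asking how well any feedback algorithm can do. The probability operators of a dyne measurement are proportional to projectors onto squeezed states, and Collett [6] had found the least phase variance of a squeezed state to be $\ln N/4N^2$. An approximate argument identified this as a lower bound, and it has since been called the theoretical limit.

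Berry and Wiseman [7] found an algorithm which comes close to that value in simulations. Berry's thesis [8] also reports that the limit can be surpassed in some circumstances. However, we know of no proof that any algorithm attains even the order $\ln N/N^2$, and of no determination of the optimal constant. More recent work has treated the geometry of adaptive dyne measurements [9], photon-counting receivers for coherent states, and protocols using many probes [10].

In this paper we determine the limit. Writing $L=\ln N$, we prove that the minimum phase variance for states with at most $N$ photons is

$$
V^{\rm dyne}_{\min}=\frac1{N^2}\left[\frac L8+|z_1|\left(\frac L4\right)^{2/3}+O(\sqrt L)\right],\tag{1.1}
$$

where $z_1\approx-2.338$ is the first zero of the Airy function. The minimum is over all feedback algorithms, all final estimates, and all states with non-negative number state amplitudes. For phase measurements as defined in Ref. [3] the last restriction involves no loss of generality.

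The background theory is summarized in Sec. II. In Sec. III we express the excess variance in terms of the response to coherent states, and derive a constraint from photon number parity. The new algorithm is presented and analyzed in Sec. IV. In Sec. V we prove Eq. (1.1), and then treat measurements which are not tuned to the photon number. Section VI is a discussion.

## II. Probability-Operator-Measures

### A. POMs for dyne measurements

We scale time so that the pulse occupies $0\le v\le1$. Let $\Phi(v)$ be the local oscillator phase and $Y_v$ the integrated difference photocurrent. The phase $\Phi(v)$ may depend on the earlier photocurrent and on random numbers, which we count as part of the record. As in Ref. [3], detection is perfect and feedback is instantaneous. For a coherent state of amplitude $\alpha=\beta e^{i\varphi}$,

$$
dY=2\beta\cos[\Phi(v)-\varphi]\,dv+dW,\tag{2.1}
$$

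where $W$ is a Wiener process. Define

$$
A_v=\int_0^v e^{i\Phi}dY,\qquad B_v=-\int_0^v e^{2i\Phi}du,\tag{2.2}
$$

and omit the subscript at $v=1$. For any feedback algorithm the probability-operator-measure (POM) is [3,11]

$$
|\psi\rangle\langle\psi|\,dQ,\qquad |\psi\rangle=\exp\left(\tfrac12Ba^{\dagger2}+Aa^\dagger\right)|0\rangle,\tag{2.3}
$$

where $Q$ is the distribution of the record for a vacuum input. With $\psi_n=\langle n|\psi\rangle$, completeness reads

$$
\langle\psi_m\psi_n^*\rangle_Q=\delta_{mn}.\tag{2.4}
$$

We call any POM satisfying Eqs. (2.3) and (2.4) with $|B|\le1$ *Gaussian*, whether or not it arises from dyne detection. All of our lower bounds hold for this larger class.

### B. Phase variance

Let the input be $\sum_nc_ne^{in\varphi}|n\rangle$, with $c_n\ge0$ and $\varphi$ uniformly distributed. Let $\hat\varphi$ be any estimate formed from the record, and put $\Delta=\hat\varphi-\varphi$. The phase variance used in Ref. [3], due to Holevo, is $V=|\mu|^{-2}-1$, where

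$$
\mu=\langle e^{i\Delta}\rangle=\sum_nc_nc_{n+1}H_n,\qquad H_n=\langle e^{i\hat\varphi}\psi_n\psi_{n+1}^*\rangle_Q.\tag{2.5}
$$

For the phase measurements of Ref. [3], $H_n\ge0$. An arbitrary state $\rho$ then does no better than the pure state with $c_n=\sqrt{\rho_{nn}}$, so our lower bounds apply to it too.

From Eq. (2.5),

$$
2(1-{\rm Re}\,\mu)=K+\sum_nc_nc_{n+1}\,g(n),\tag{2.6}
$$

where, with $c_{-1}=0$,

$$
K=\sum_{n\ge-1}(c_{n+1}-c_n)^2,\qquad g(n)=\left\langle|\psi_{n+1}-e^{i\hat\varphi}\psi_n|^2\right\rangle_Q.\tag{2.7}
$$

Here $K$ is the intrinsic noise. The function $g(n)\in[0,4]$, written $2h(n)$ in Ref. [3], describes the noise added by the measurement. We call its Poisson average

$$
\bar g(\nu)=\sum_np_n(\nu)g(n),\qquad p_n(\nu)=e^{-\nu}\nu^n/n!,\tag{2.8}
$$

the excess variance at photon number $\nu$.

## III. Excess Noise and Coherent States

The results of this section hold for every Gaussian POM and every estimate.

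### A. Statistics of the record

Let $P_\beta$ be the joint distribution of $\varphi$ and the record for the coherent input $\alpha=\beta e^{i\varphi}$, and put $\nu=\beta^2$. Averages $\langle\cdot\rangle$ and root-mean-square values $\|\cdot\|$ now refer to $P_\beta$. Since

$$
\langle\alpha|\psi\rangle=\exp\left(-\tfrac12\nu+A\alpha^*+\tfrac12B\alpha^{*2}\right),\tag{3.1}
$$

the density of $P_\beta$ relative to $P_0$ is $e^{X-j/2}$, where

$$
X=2\beta\,{\rm Re}(Ae^{-i\varphi}),\qquad j=2\nu\left[1-{\rm Re}(Be^{-2i\varphi})\right].\tag{3.2}
$$

For dyne detection $j=4\nu\int_0^1\cos^2(\Phi-\varphi)dv$, which measures how much of the pulse is spent on the amplitude quadrature. We write $J=\langle j\rangle$.

The normalization of $P_{(1+s)\beta}$ gives, for all real $s$,

$$
\left\langle\exp\left[s(X-j)-\tfrac12s^2j\right]\right\rangle=1.\tag{3.3}
$$

As $j$ is bounded, we may expand in $s$. This yields

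$$
\langle X\rangle=J,\qquad\|X-j\|^2=J,\qquad D(P_\beta\|P_{(1+s)\beta})=\tfrac12s^2J,\tag{3.4}
$$

where $D$ is the relative entropy. We will use the data-processing and Pinsker inequalities [12], in the form that for any event $E$,

$$
D(P\|P')\ge P(E)\ln\frac1{P'(E)}-\ln2,\qquad D(P\|P')\ge2|P(E)-P'(E)|^2.\tag{3.5}
$$

### B. The excess variance

Define

$$
M=e^{-i\varphi}(A+B\alpha^*-\alpha),\qquad R=1+\frac M{2\beta}-e^{i\Delta}.\tag{3.6}
$$

Then $2\beta\,{\rm Re}M=X-j$. Differentiating Eq. (3.1) gives

$$
\langle\alpha|(a-\alpha)^2|\psi\rangle=(e^{2i\varphi}M^2+B)\langle\alpha|\psi\rangle .
$$

By completeness, the squared modulus of the left side has mean 2 under $Q$. Therefore

$$
\left\|\frac{{\rm Re}M}{2\beta}\right\|=\frac{\sqrt J}{4\nu},\qquad\|M^2\|\le1+\sqrt2<3.\tag{3.7}
$$

To relate $R$ to $\bar g$, note that $\langle\alpha|a^\dagger a|\psi\rangle=(\nu+\beta M)\langle\alpha|\psi\rangle$ and that

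$$
\frac12+\frac n{2\nu}=\frac{\sqrt n}\beta+\frac{(\sqrt n-\beta)^2}{2\nu}.
$$

Expanding in number states, we obtain the exact identity

$$
R\,\langle\alpha|\psi\rangle=e^{-i\varphi}\sum_n\sqrt{p_n}\,e^{-in\varphi}(\psi_{n+1}-e^{i\hat\varphi}\psi_n)+\sum_n\sqrt{p_n}\,e^{-in\varphi}\frac{(\sqrt n-\beta)^2}{2\nu}\psi_n.\tag{3.8}
$$

Now take mean squares under $P_0$. The left side gives $\|R\|^2$ and the first sum gives $\bar g(\nu)$. The second sum gives at most

$$
\sum_np_n\frac{(n-\nu)^4}{4\nu^4}=\frac{3\nu^2+\nu}{4\nu^4}.
$$

Hence for $\nu\ge1$

$$
\left|\sqrt{\bar g(\nu)}-\|R\|\right|\le1/\nu.\tag{3.9}
$$

Thus the excess variance can be found, to the accuracy we need, from the classical process (2.1).

For any complex $z$ we have $0\le|1+z|-1-{\rm Re}\,z\le|z|^2/2$. Take $z=M/2\beta$ and use $|R|\ge\big||1+z|-1\big|$. Equations (3.7) and (3.9) then give

$$
\sqrt{\bar g(\nu)}\ge\frac{\sqrt J-6}{4\nu}.\tag{3.10}
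$$

As a check, the mark II scheme has $|A|=1$ and $J\simeq2\beta$, so that $J/16\nu^2\simeq1/8\beta^3$. This is its known excess variance.

### C. A constraint from parity

Since $J=\langle X\rangle\le2\beta\langle|A|\rangle$, one can reduce $J$ by steering $A$ towards zero. We now show that there is a limit to this.

Write $B=be^{2i\theta}$ with $b\ge0$, and $Ae^{-i\theta}=A_\parallel+iA_\perp$. The $\psi_n$ are scaled Hermite polynomials, and Mehler's formula [13] gives, for $-1<s<1$,

$$
\sum_ns^n|\psi_n|^2=\frac1{\sqrt{1-s^2b^2}}\exp\left(\frac{sA_\parallel^2}{1-sb}+\frac{sA_\perp^2}{1+sb}\right).\tag{3.11}
$$

This is positive even for negative $s$, which expresses the fact that Gaussian states have positive mean parity. By Eq. (2.4) its mean under $Q$ is $1/(1-s)$.

For $0<\eta\le1/2$ consider the event

$$
E_\eta=\{|A|\le\eta,\ j\le2\nu\eta^2\}.
$$

Because

$$
j=2\nu[1-b+2b\sin^2(\theta-\varphi)],\tag{3.12}
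$$

this event requires $1-b\le\eta^2$ and $|\sin(\theta-\varphi)|\le\eta$.

Choose $s=-(1-\eta^2)$. If $|A|\le\eta$ and $1-b\le\eta^2$, then $\eta^2\le1+sb\le2\eta^2$, and the expression (3.11) is at least $1/(2e\eta)$. Its mean is at most $4/7$, so such records have $Q$-probability at most $4\eta$. Under $P_0$ the phase is independent of the record, so the condition on $\varphi$ has conditional probability at most $\eta$.

Thus $P_0(E_\eta)\le4\eta^2$. Since $D(P_\beta\|P_0)=J/2$, Eq. (3.5) gives

$$
J\ge4P_\beta(E_\eta)\ln\frac1{2\eta}-2\ln2.\tag{3.13}
$$

## IV. Adaptive Mark III Measurements

### A. The feedback algorithm

Fix a large $N$, and put $\tau=2L/N$ and $T=1-\tau$. The measurement, which we call mark III, has two stages.

*First stage, $0\le v\le T$.* Choose a complex number $y_0$ with modulus $1/N$ and uniformly random phase. With $y_v=y_0+A_v$ and $w=v+2/N$, set

$$
\Phi(v)=\frac\pi2+\arg Z_v,\qquad Z_v=y_v+2(T-v)\,\frac{wy_v+B_vy_v^*}{w^2-|B_v|^2}.\tag{4.1}
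$$

*Second stage, $T<v\le1$.* Choose $\theta$ so that $B_T=|B_T|e^{2i\theta}$ and ${\rm Re}(A_Te^{-i\theta})\ge0$, resolving any ambiguity at random. Test whether

$$
{\rm Re}(A_Te^{-i\theta})\ge\frac{3L}{4\sqrt N}.\tag{4.2}
$$

If the test is passed, hold $\Phi=\theta+\pi/2$ and put $\vartheta=\theta$. If it is failed, hold $\Phi=\theta$, and put $\vartheta=\theta$ or $\theta+\pi$ according as $S=Y_1-Y_T$ is positive or negative.

The final estimate is

$$
\hat\varphi=\vartheta+\frac{{\rm Im}(Ae^{-i\vartheta})}{2\sqrt N}.\tag{4.3}
$$

The scheme is symmetric under rotations and reflections of the phase plane, so it is unbiased and $H_n$ is real.

The fraction in Eq. (4.1) is a regularized estimate of $\alpha$. The feedback thus interpolates between the phase of this estimate and the mark I choice $\arg A_v$. Interpolation of this kind was introduced by Berry and Wiseman [7]. They also recognized that $|A|$ should be of order $L/\sqrt N$, and used a late correction to suppress errors near $\pi$. Taking extra data only when the evidence is inconclusive is the idea of Wald's sequential tests [14]. What is new in Eq. (4.1) is the particular interpolation, which has a conservation law.

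### B. A conserved quantity

Regard complex numbers as real two-vectors, and let $\mathbf e$ be the unit vector $e^{i\Phi}$. With $\sigma=T+2/N$, define the matrices

$$
\Lambda_v=\frac1N+\int_0^v\mathbf e\,\mathbf e^{\mathsf T}du,\qquad\Gamma_v=\sigma-\Lambda_v.\tag{4.4}
$$

In complex notation $\Lambda_vz=(wz-B_vz^*)/2$, so $Z=y+(T-v)\Lambda^{-1}y$.

Since ${\rm Tr}\,\Lambda_v=v+2/N$, the matrix $\Gamma$ is the adjugate of $\Lambda+T-v$. Thus $\Lambda,\Gamma\ge1/N$, and

$$
(\Lambda^{-1}+\Gamma^{-1})y=\sigma\Gamma^{-1}\Lambda^{-1}y=\frac{\sigma Z}{\det\Gamma}.\tag{4.5}
$$

Put $p=\mathbf e^{\mathsf T}\Lambda^{-1}y$ and $q=\mathbf e^{\mathsf T}\Gamma^{-1}y$. With $dy=\mathbf e\,dY$, the Itô calculus gives

$$
\begin{aligned}
d(y^{\mathsf T}\Lambda^{-1}y)&=2p\,dY-p^2dv+d\ln\det\Lambda,\\
d(y^{\mathsf T}\Gamma^{-1}y)&=2q\,dY+q^2dv-d\ln\det\Gamma.
\end{aligned}
$$

The feedback makes $\mathbf e$ perpendicular to $Z$, so $p+q=0$ by Eq. (4.5). Adding the two equations shows that

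$$
y^{\mathsf T}(\Lambda^{-1}+\Gamma^{-1})y-\ln\frac{\det\Lambda}{\det\Gamma}\tag{4.6}
$$

is constant along every trajectory. This is the analogue of the mark I relation $|A_v|^2=v$.

The logarithm in Eq. (4.6) is increasing, so $y$ stays bounded away from zero. The feedback law is smooth for $y\ne0$, and the process is therefore well defined on all of $[0,T]$.

At $v=0$ we have $\det\Gamma/\det\Lambda=(NT+1)^2$. At $v=T$ we have $\det\Gamma=\det\Lambda$ and $Z=y$. Hence, for large $N$,

$$
\frac{\sigma|y_T|^2}{\det\Lambda_T}\le2\ln(NT+1)+\frac2N\le2L-\frac5N.\tag{4.7}
$$

### C. Statistics of the first stage

Consider a coherent input with $|\nu-N|\le N/4$. All estimates in the rest of this section are uniform over that range. Define

$$
\zeta=2\beta e^{-i\varphi}A_T,\qquad j_T=4\nu\int_0^T\cos^2(\Phi-\varphi)dv,\qquad J_T=\langle j_T\rangle.
$$

After a rescaling of time, the first stage is itself a complete dyne measurement on a coherent state of amplitude $\beta\sqrt T$. Section III applies to it, with ${\rm Re}\,\zeta$ and $j_T$ in place of $X$ and $j$.

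The vector $x=2\alpha$ satisfies $x^{\mathsf T}\Lambda_Tx\le j_T+5$. Also $\det\Lambda_T/\sigma$ is at most the smaller eigenvalue of $\Lambda_T$, because $\sigma$ is the trace. Equation (4.7) thus gives

$$
4\nu|y_T|^2\le(2L-5/N)(j_T+5).
$$

Using $|\zeta|\le2\beta|y_T|+\sqrt{5/N}$ and the Cauchy–Schwarz inequality, we find that on every trajectory

$$
|\zeta|^2\le2L(j_T+6).\tag{4.8}
$$

In particular ${\rm Re}\,\zeta\le2L+(j_T+6)/4$. Substituting this into Eq. (3.3) with $s=-1/2$ gives $\langle e^{j_T/4}\rangle\le3N$. The event $\mathcal G=\{j_T\le16L\}$ therefore has

$$
P_\beta(\mathcal G)\ge1-3N^{-3}.\tag{4.9}
$$

On $\mathcal G$, Eqs. (3.12) and (4.8) imply

$$
|A_T|=O(L/\sqrt N),\qquad T-|B_T|=O(L/N),\qquad\sin^2(\theta-\varphi)=O(L/N).\tag{4.10}
$$

We may now use Eq. (3.13) with $\eta=L^2/\sqrt N$, which gives $J_T\ge2L-O(\ln L)$. On the other hand, $\langle{\rm Re}\,\zeta\rangle=J_T$ and Eq. (4.8) give

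$$
0\le\|\zeta-2L\|^2\le2L(2L+6-J_T).
$$

It follows that

$$
J_T\le2L+6,\qquad\|\zeta-2L\|^2=O(L\ln L).\tag{4.11}
$$

On $\mathcal G$ we have $2\beta\,{\rm Re}(A_Te^{-i\theta})=|{\rm Re}\,\zeta|+o(1)$. Failing the test (4.2) then requires $|{\rm Re}\,\zeta|\le1.7L$. By Eqs. (4.9) and (4.11), the probability of failure is $O(\ln L/L)$.

The second stage never adds more than $4\nu\tau=O(L)$ to $j$. If $\mathcal G$ holds and the test is passed, it adds only $O(L^2/N)$. For the whole measurement, therefore,

$$
J\le2L+O(\ln L).\tag{4.12}
$$

### D. Excess variance

It remains to bound $\|R\|$. Put $\delta=\vartheta-\varphi\in(-\pi,\pi]$. Let $\mathcal G'$ be the event that $\mathcal G$ holds, that $\cos\delta>0$, and that $|W_1-W_T|\le4L/\sqrt N$.

We show in App. A that $\mathcal G'$ fails with probability $\epsilon=O(N^{-5/2})$. By Eq. (3.7), such trajectories contribute at most

$$
8\epsilon+\frac{\|M^2\|\sqrt\epsilon}{2\nu}=O(N^{-9/4})
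$$

to $\|R\|^2$, which is negligible.

On $\mathcal G'$, whichever way the test went, we have $B=be^{2i\vartheta}$ with $1-b=O(L/N)$. We also have $|A|=O(L/\sqrt N)$ and $\delta=O(\sqrt{L/N})$. Writing $A_\perp={\rm Im}(Ae^{-i\vartheta})$, we find

$$
\frac{{\rm Im}M}{2\beta}=\frac b2\sin2\delta+\frac{{\rm Im}(Ae^{-i\varphi})}{2\beta}=\delta+\frac{A_\perp}{2\beta}+O\big((L/N)^{3/2}\big).\tag{4.13}
$$

By Eq. (4.3), $\Delta=\delta+A_\perp/2\sqrt N$, so $\Delta={\rm Im}M/2\beta+O(L/N)$. The real part of $R$ is ${\rm Re}M/2\beta+1-\cos\Delta$, and

$$
0\le1-\cos\Delta\le|M|^2/4\nu+O(L^2/N^2).
$$

Equation (3.7) then gives

$$
\nu\|{\rm Re}R\|\le\tfrac14\sqrt J+O(1).\tag{4.14}
$$

For the imaginary part, Eq. (4.13) gives, on $\mathcal G'$,

$$
{\rm Im}R=A_\perp\left(\frac1{2\beta}-\frac1{2\sqrt N}\right)+O\big((L/N)^{3/2}\big).\tag{4.15}
$$

The first stage contributes ${\rm Im}\,\zeta/2\beta+O(L^{3/2}/N)$ to $A_\perp$. The second contributes $W_1-W_T-2\beta\tau\sin\delta$ if the test is passed, and zero otherwise. By Eq. (4.11), the mean of $A_\perp^2$ over $\mathcal G'$ is $O(L\ln L/N)$.

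Combining Eqs. (3.9), (4.12), (4.14) and (4.15), we obtain for $|\nu-N|\le N/4$

$$
\bar g^{\rm III}(\nu)\le\frac1{\nu^2}\left[\frac L8+O(\sqrt L)+O(L\ln L)\left(\frac\nu N-1\right)^2\right].\tag{4.16}
$$

At $\nu=N$ this is asymptotically half the limit proposed in Ref. [3]. All errors, including the rare ones near $\pi$, have been counted.

## V. Phase Variance

### A. A lower bound on the excess variance

We return to an arbitrary Gaussian POM. A state with small intrinsic phase noise is spread over many more photon numbers than a coherent state. The measurement must therefore work at more than one amplitude, and we now show that this forces $A$ to be small.

Let $N/L\le\nu\le3N/2$ and $d=N/4L^3$. Put $\beta'=\sqrt{\nu+d}=(1+s)\beta$, so that $s=O(L^{-2})$ and $1/s=O(L^3)$. Let $R'$ be the quantity (3.6) with $\beta'$ in place of $\beta$. For the same phase and record,

$$
R-R'=\frac{s\,e^{-i\varphi}A}{2\beta'}.\tag{5.1}
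$$

Suppose that $\bar g(\nu)\le L/\nu^2$ and $\bar g(\nu+d)\le L^2/\nu^2$. Then $J=O(L)$ by Eq. (3.10). By Eqs. (3.4) and (3.5), the probabilities of any event under $P_\beta$ and $P_{\beta'}$ differ by $O(L^{-3/2})$.

Equation (3.9) and Markov's inequality now show that, with $P_\beta$-probability $1-O(1/L)$,

$$
|R|\le L^2/\nu,\qquad|R'|\le L^2/\nu,\qquad j\le L^2.
$$

In that case $|A|=O(L^5/\beta)$ by Eq. (5.1). Using Eq. (3.13) with $\eta=L^6/\beta$ gives $J\ge2L-O(\ln L)$. From Eq. (3.10) we conclude that

$$
\bar g(\nu)+\frac{\bar g(\nu+d)}L\ge\frac1{\nu^2}\left[\frac L8-C\sqrt L\right]\tag{5.2}
$$

for large $N$, where $C$ is an absolute constant. If either supposition is false then Eq. (5.2) holds trivially, so it holds for every Gaussian POM and every estimate.

### B. Phase-optimized states

Consider a state with mean photon number $\bar n\le N$. Adding a constant to $\hat\varphi$ does not change $V$, so for a lower bound we may take $\mu\ge0$. Then $V\ge2(1-\mu)\ge K$, and we need only consider states with $K\le L/N^2$. Define

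$$
\mathcal E=\frac L{8N^2}+K+f\,(N-\bar n),\qquad f=\frac L{4N^3}.\tag{5.3}
$$

The amplitudes of such states vary slowly on the scale of a Poisson distribution. In App. B we use this to deduce from Eq. (5.2) that

$$
V\ge\mathcal E-O(\sqrt L/N^2).\tag{5.4}
$$

If the state is also supported on $0.9N\le n\le N$, we deduce there from Eq. (4.16) that

$$
V^{\rm III}\le\mathcal E+\frac1{N^2}\,O\Big(\sqrt L+L\ln L\sum_nc_n^2(n/N-1)^2\Big).\tag{5.5}
$$

Minimizing $\mathcal E$ leads to the Airy equation, as in Ref. [2]. For a state with at most $N$ photons, let $\chi(x)$ be the piecewise linear function on $x\ge0$ with $\chi(N+1-n)=c_n$, vanishing at all other integers. Then $\chi(0)=0$ and

$$
\int\chi'^2dx=K,\qquad\int\chi^2dx=1-\frac K6,\qquad\int x\chi^2dx\le N+1-\bar n.
$$

The lowest eigenvalue of $-d^2/dx^2+fx$ with this boundary condition is $|z_1|f^{2/3}$. Hence

$$
K+f\,(N+1-\bar n)\ge|z_1|f^{2/3}(1-K/6).\tag{5.6}
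$$

For the converse take $c_n\propto{\rm Ai}(\xi+z_1)$, with $\xi=f^{1/3}(N+1-n)$, cut off smoothly between $\xi=\ln L$ and $\xi=\ln L+1$. This state occupies a range of $o(N)$ photon numbers just below $N$. The Airy function decays as $\exp(-\frac23\xi^{3/2})$ at large argument, and the spacing in $\xi$ is $O(L^{1/3}/N)$. The cutoff and discretization errors are therefore small enough that

$$
K+f\,(N-\bar n)=|z_1|f^{2/3}[1+O(1/L)].
$$

The sum in Eq. (5.5) is $O(L^{-2/3})$, so the error term there is $O(\sqrt L/N^2)$.

The upper and lower bounds thus agree, and we have proved

$$
V^{\rm dyne}_{\min}=\frac1{N^2}\left[\frac L8+|z_1|\left(\frac L4\right)^{2/3}+O(\sqrt L)\right].\tag{5.7}
$$

The same formula gives the minimum over all Gaussian POMs. Equation (5.4) requires only $\bar n\le N$, so the leading term $L/8N^2$ is also the limit when the mean photon number is constrained instead of the maximum.

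### C. Untuned measurements

The mark III measurement depends on $N$. We now show that this cannot be avoided.

For any Gaussian POM, $1-\cos\Delta={\rm Re}R-{\rm Re}M/2\beta$. Equations (3.7), (3.9) and (3.10) therefore give

$$
P_\beta(\cos\Delta\le0)\le\|1-\cos\Delta\|^2\le\left(2\sqrt{\bar g(\nu)}+3/\nu\right)^2.\tag{5.8}
$$

Fix $0<\kappa\le1$ and let $\nu\to\infty$. Suppose that the measurement, which may depend on $\nu$, is also accurate for a weaker field, in the sense that $\bar g(\kappa^2\nu)\le\nu^{-2+o(1)}$. In bounding $\bar g(\nu)$ from below we may assume $\bar g(\nu)\le\ln\nu/\nu^2$.

By Eq. (5.8), the event $\cos\Delta>0$ has probability $1-o(1)$ under $P_\beta$. Under $P_{-\kappa\beta}$ the true phase is $\varphi+\pi$, so the same event has probability at most $\nu^{-2+o(1)}$. Equations (3.4) and (3.5) give

$$
\tfrac12(1+\kappa)^2J\ge[2-o(1)]\ln\nu,
$$

and hence, by Eq. (3.10),

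$$
\bar g(\nu)\ge\frac{1-o(1)}{(1+\kappa)^2}\,\frac{\ln\nu}{4\nu^2}.\tag{5.9}
$$

Now consider one fixed measurement. If $\nu^2\bar g(\nu)/\ln\nu$ is bounded at large $\nu$, our supposition holds for every $\kappa$, and we may let $\kappa\to0$. In all cases, therefore,

$$
\limsup_{\nu\to\infty}\frac{\nu^2\,\bar g(\nu)}{\ln\nu}\ge\frac14.\tag{5.10}
$$

This is a precise sense in which the bound of Wiseman and Killip is correct.

## VI. Discussion

For states with at most $N$ photons, the leading terms in the minimum phase variances are

$$
V^{\rm het}_{\min}\simeq\frac1{4N},\qquad V^{\rm II}_{\min}\simeq\frac1{8N^{3/2}},\qquad V^{\rm III}_{\min}\simeq\frac{\ln N}{8N^2},\qquad V^{\rm can}_{\min}\simeq\frac{\pi^2}{N^2}.
$$

The third is the result of this paper, and the others are given in Ref. [3]. No Gaussian POM improves on the mark III measurement in either of the first two terms of Eq. (5.7).

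The following picture, which is not needed for the proofs, explains the two constants. A phase-squeezed state with mean photon number $N$ and squeezed quadrature variance $n_0/N$ has a phase variance of about [6,7]

$$
\frac{n_0+1}{4N^2}+2\,{\rm erfc}\sqrt{2n_0}.
$$

The second term describes errors near $\pi$, and forces $n_0\simeq\ln N$. But it comes from the part of the squeezed state near the origin of phase space, where the photon number is far below $N$. It matters only if the measurement must also serve such weak fields.

A tuned measurement faces a weaker constraint. The mean parity of the squeezed state is about $e^{-2n_0}$, and completeness allows parities of order $1/N$. This gives $n_0\simeq\frac12\ln N$.

The feedback law (4.1) meets this constraint evenly. If we ignore $y_0$ and $\tau$, Eq. (3.11) and the conservation law (4.6) say that the normalized state proportional to $\sigma^{-a^\dagger a/2}|\psi\rangle$ has mean parity $1/(N+1)$ for every record. For a thermal input with $N/2$ photons on average, the measurement thus reveals nothing about parity.

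Our results are asymptotic and assume an ideal apparatus. We have not optimized the constants in the error terms, and we make no claim about performance at experimental photon numbers. Indeed, the second term of Eq. (5.7) exceeds the first until $\ln N$ is about 400.

Two questions of principle remain. We have not proved that a single untuned algorithm attains Eq. (5.10), although the simulations of Ref. [7] suggest that one does. Also, our lower bound does not cover schemes outside the definition of Ref. [3], in which $H_n$ has an $n$-dependent phase that is compensated by the input state.

## Appendix A: Errors near $\pi$

Here we bound the probability that $\mathcal G'$ fails. By Eq. (4.9), $\mathcal G$ fails with probability at most $3N^{-3}$. The increment $W_1-W_T$ has variance $2L/N$, so it exceeds $4L/\sqrt N$ in modulus with probability at most $2N^{-4}$.

It remains to consider $\cos\delta\le0$ on $\mathcal G$, where $|\cos(\theta-\varphi)|=1-O(L/N)$ by Eq. (4.10).

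Suppose first that the test (4.2) is failed. Given $\varphi$ and the first-stage record, $S$ is Gaussian with mean $2\beta\tau\cos(\theta-\varphi)$ and variance $\tau$. It has the wrong sign with probability at most

$$
\exp[-2\nu\tau\cos^2(\theta-\varphi)]\le N^{-3+o(1)}.\tag{A1}
$$

Now suppose that the test is passed, so that $\vartheta=\theta$. Write $A_Te^{-i\theta}=A_1+iA_2$ and $\gamma=\varphi-\theta$. Given the first-stage record, the density of $\gamma$ is proportional to

$$
\exp\left[2\beta(A_1\cos\gamma+A_2\sin\gamma)-j_T/2\right].\tag{A2}
$$

The reflection $\gamma\to\pi-\gamma$ preserves $\sin\gamma$. It therefore preserves $j_T$ and the event $\mathcal G$. It maps a value with $\cos\gamma<0$ to one whose density is larger by the factor $\exp(4\beta A_1|\cos\gamma|)$.

Passing the test with $\nu\ge3N/4$ ensures that $4\beta A_1\ge(3\sqrt3/2)L>2.59L$. The conditional probability that $\mathcal G$ holds and $\cos\gamma<0$ is thus at most $N^{-5/2}$ for large $N$.

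Adding the four contributions gives $\epsilon=O(N^{-5/2})$.

## Appendix B: Slowly varying states

Here we derive Eqs. (5.4) and (5.5). Let $K\le L/N^2$, and put $\ell=N/L^3=4d$. By the Cauchy–Schwarz inequality,

$$
|c_n-c_m|\le\sqrt{\ell K}\le\frac1{L\sqrt N}\qquad\text{for }|n-m|\le\ell.
$$

Define $c(\nu)=c_{\lfloor\nu\rfloor}$ and

$$
u_\pm(\nu)=\left(\max\left\{0,\ c(\nu)\pm\frac1{L\sqrt N}\right\}\right)^2.
$$

Then

$$
u_-(\nu)\le c_nc_{n+1}\le u_+(\nu)\qquad\text{for }|n-\nu|\le\ell/2,\tag{B1}
$$

and, since $\int_0^\infty c^2d\nu=1$,

$$
\int_0^{2N}|u_\pm-c^2|\,d\nu=O(1/L).\tag{B2}
$$

Write $\Sigma=\sum_nc_nc_{n+1}g(n)$.

For the lower bound, let $I=[N/L,3N/2]$, and let $t$ be $0$ or $d$. We have $\int_Ip_n(\nu+t)d\nu\le1$. Moreover, for $\nu\in I$, the total weight that $p_n(\nu+t)$ gives to $|n-\nu|>\ell/2$ is smaller than any power of $1/N$. Since $0\le g\le4$, Eq. (B1) gives

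$$
\Sigma\ge\int_Iu_-(\nu)\,\bar g(\nu+t)\,d\nu-O(N^{-3}).\tag{B3}
$$

Add the inequality for $t=0$ to $1/L$ times that for $t=d$. Using Eq. (5.2) and $\nu^{-2}\ge(3-2\nu/N)/N^2$, we get

$$
\left(1+\frac1L\right)\Sigma\ge\frac{L/8-C\sqrt L}{N^2}\int_Iu_-(\nu)\left(3-\frac{2\nu}N\right)d\nu-O(N^{-3}).\tag{B4}
$$

Because $c_n^2\le(n+1)K$, the state has weight $O(1/L)$ below $N/L$. Above $3N/2$ the factor $3-2\nu/N$ is negative. With Eq. (B2), the integral is therefore at least $3-2\bar n/N-O(1/L)$. Substituting into Eq. (2.6) proves Eq. (5.4).

For the upper bound, regard $p_n(\nu)$ as a density in $\nu$. Its mean and variance are both $n+1$, so for $n\le N$ it gives weight $1-O(L^6/N)$ to $|\nu-n|\le\ell/2$. For a state supported on $[0.9N,N]$, Eq. (B1) then gives

$$
\Sigma\le\left[1+O(L^6/N)\right]\int_{3N/4}^{5N/4}u_+(\nu)\,\bar g^{\rm III}(\nu)\,d\nu.\tag{B5}
$$

By Eqs. (4.16) and (B2), replacing $u_+$ by $c^2$ changes the integral by $O(\ln L/N^2)$. Now insert Eq. (4.16), using

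$$
N^2/\nu^2=3-2\nu/N+O\big((\nu/N-1)^2\big).
$$

This bounds $2(1-{\rm Re}\,\mu)=K+\Sigma$ by the right side of Eq. (5.5). Finally,

$$
V\le({\rm Re}\,\mu)^{-2}-1=2(1-{\rm Re}\,\mu)+O(N^{-3}),
$$

which proves Eq. (5.5).
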